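# A short proof that classes with the independence property are not controlled

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laskowski and Shelah proved that no pseudo-elementary class with the independence property is controlled. We give a short proof, in which one diagonal construction of length $\omega$ replaces their strong colouring theorem and all of their stationary-set combinatorics. The proof also gives the optimal cardinal: whatever the size of the language, such a class has a proper class of pairwise $L_{\infty,\omega_1}$-inequivalent members.

## 1. Introduction

Let $L\subseteq L'$ be first-order languages and let $T'$ be an $L'$-theory. The class $\mathbf K$ of $L$-reducts of models of $T'$ is called *pseudo-elementary*. It has the *independence property* if there is an $L$-formula $\varphi(x,y)$, with $x$ and $y$ finite tuples of variables, such that for every $n<\omega$ some model of $T'$ contains tuples $b_i$ ($i<n$) and $a_w$ ($w\subseteq n$) with
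$$\varphi(a_w,b_i)\iff i\in w .$$
The class $\mathbf K$ is *controlled* if, for every infinite cardinal $\lambda$, it has only a set of $L_{\infty,\lambda}$-equivalence classes. That is, some subset of $\mathbf K$ meets every equivalence class.

**Previous results.** Laskowski and Shelah introduced this notion in [2]. They showed there that the doubly transitive linear orders form a controlled class. They also showed that a stronger form of independence, the $\omega$-independence property, rules out control, with $\lambda=\aleph_3$ as a witness for countable languages. In [3] they proved that no pseudo-elementary class with the independence property is controlled. Their argument gives the witness $\lambda=|T'|^{+++}$, for a Skolemized $T'$. It is the only earlier proof I know of.

We prove the following, in ZFC.

**Theorem.** *Every pseudo-elementary class with the independence property has a proper class of $L_{\infty,\omega_1}$-equivalence classes. In particular, it is not controlled.*

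The same conclusion follows for $L_{\infty,\lambda}$ whenever $\lambda$ is uncountable. It fails for $\lambda=\aleph_0$: the theory of the random graph has the independence property, and all its models are $L_{\infty,\omega}$-equivalent.

**What is new.** The main contribution is the simpler proof. The improvement from $|T'|^{+++}$ to $\aleph_1$ is a by-product. Besides Ehrenfeucht–Mostowski models over ordered graphs, the proof in [3] uses:

- Shelah's colouring theorem $\mathrm{Pr}_0(\mu,\mu,\mu,\aleph_0)$ for $\mu=|T'|^{++}$;
- a characterization of control by counting infinitary types;
- an appendix of lemmas that make sequences of Skolem terms uniform on stationary sets;
- an analysis, in three claims, of which arguments of a Skolem term are essential.

None of these is needed here. Our only input beyond basic model theory and König's lemma is the classical Ramsey theorem for finite ordered graphs, which [3] also uses. All we need to know about a Skolem term is that it has finitely many arguments.

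**Plan and credits.** Given an ordinal $\delta$, we build a member of $\mathbf K$ in which a certain $L_{\infty,\omega_1}$-definable tree is well-founded and has rank at least $\delta$. The lower bound on the rank is built into the model. The difficulty is to show that Skolem functions do not create an infinite branch, and Lemma 1 does this.

The use of ordered-graph indiscernibles and of the tree of decreasing sequences of ordinals comes from [3]. Diagonalizing along one of many almost disjoint branches is the idea behind Shelah's simple black box [6].

## 2. A diagonal lemma

This section involves no model theory.

**Small sets.** Consider the graph on $\omega\cup\{*\}$ whose set of edges is
$$R=\bigl\{\{n,n+1\}:n<\omega\bigr\}\cup\bigl\{\{n,*\}:n<\omega\bigr\}.$$
Let $J=R^{<\omega}$ be the countable set of finite sequences from $R$. For $r\in R$, call $W\subseteq J$ *$r$-small* if, for every $\eta\in R^\omega$, there are only finitely many $s\in W$ such that $s^\frown r$ is an initial segment of $\eta$. The $r$-small sets form an ideal containing the finite sets.

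**Links.** Fix an ordinal $\delta$. Let $S$ be the tree of finite strictly decreasing sequences of ordinals below $\delta$. It has no infinite branch, and its root $\varnothing$ has rank $\delta$. A *subtree* is a nonempty subset of $S$ closed under initial segments.

Put $V=S\cup\{*\}$. For each $t\in S$ of length $n$:

- the pair $\{t,t'\}$ is a *link of kind* $\{n,n+1\}$ whenever $t'$ is a child of $t$;
- the pair $\{t,*\}$ is a *link of kind* $\{n,*\}$.

A subset of $V$ *cuts* a link if it contains exactly one of its two ends.

**Admissible sets.** For $X\subseteq J\times V$ and $s\in J$, the *column* $X_s$ is $\{t:(s,t)\in X\}$. Call $X$ *admissible* if, for every $r\in R$ and every link $e$ of kind $r$,
$$\{s\in J: X_s\text{ cuts }e\}\quad\text{is $r$-small.}$$
Let $\mathcal X$ be the set of admissible sets. Any $X$ with only finitely many nonempty columns is admissible.

A function $f:\mathcal X\to\{0,1\}$ is *finitely determined* if there is a finite $D\subseteq J\times V$ such that $f(X)$ depends only on $X\cap D$. We then say that $D$ *determines* $f$.

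**Lemma 1.** *Let $f^n_s$, for $n\in\omega\cup\{*\}$ and $s\in J$, be finitely determined functions such that*
$$f^0_s(X)=1\iff\varnothing\in X_s,\qquad\qquad f^*_s(X)=1\iff *\in X_s .$$
*Then there are $X\in\mathcal X$ and $r=\{m,n\}\in R$ such that $\{s: f^m_s(X)\ne f^n_s(X)\}$ is not $r$-small.*

*Proof.* Say that $\{m,n\}\in R$ *fails at* $(s,X)$ if $f^m_s(X)\neq f^n_s(X)$. By recursion on $i<\omega$ we choose sequences $s_i\in J$, edges $r_i\in R$, sets $Z_i\subseteq S$, and finite subtrees $P_0\subseteq P_1\subseteq\cdots$ of $S$. The required set will be
$$X=\bigcup_{i<\omega}\bigl(\{s_i\}\times Z_i\bigr).$$
Let $s_0$ be the empty sequence and let $P_0=\{\varnothing\}$.

*Stage $i$.* We are given $s_i$, $P_i$, and the sets $Z_j$ for $j<i$. Form the trial set
$$X^i=\bigcup_{j<i}\bigl(\{s_j\}\times Z_j\bigr)\ \cup\ \bigl(\{s_i\}\times P_i\bigr).$$
It is admissible, and $f^0_{s_i}(X^i)=1$ while $f^*_{s_i}(X^i)=0$. Let $N_i$ be least such that $P_i$ has no node of length $N_i$. Some edge of the path
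$$0,\ 1,\ \dots,\ N_i,\ *$$
must fail at $(s_i,X^i)$. Let $r_i=\{m_i,n_i\}$ be such an edge, and let $D_i$ be a finite set that determines both $f^{m_i}_{s_i}$ and $f^{n_i}_{s_i}$.

We now adjust the trial column outside $D_i$, so that it cuts few links of kind $r_i$. If $r_i=\{N_i,*\}$, let $C=\varnothing$. If $r_i=\{n,n+1\}$, let $C$ be the set of all children in $S$ of the nodes of length $n$ in $P_i$. Put
$$Z_i=P_i\cup\{t\in C:(s_i,t)\notin D_i\},\qquad P_{i+1}=P_i\cup\{t\in C:(s_i,t)\in D_i\}.$$
Then $P_{i+1}$ is a finite subtree. Finally, let $s_{i+1}$ be an extension of $s_i{}^\frown r_i$ that is longer than the first coordinate of every member of $D_i$. This completes stage $i$.

The sequence $\bigcup_i s_i$ is the only member of $R^\omega$ that extends infinitely many $s_i$, and in it the entry following $s_i$ is $r_i$. So for every $I\subseteq\omega$ and $r\in R$,
$$\{s_i:i\in I\}\text{ is $r$-small}\iff r_i=r\text{ for only finitely many }i\in I. \tag{1}$$
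We check three facts.

*(a) $X$ is admissible.* We claim that every link of kind $r_i$ cut by $Z_i$ has an end in $P_{i+1}\setminus P_i$.

If $r_i=\{N_i,*\}$, then $Z_i=P_i$ contains neither end of any link of that kind. Suppose $r_i=\{n,n+1\}$, and let $t'$ be a child of a node $t$ of length $n$. If $t\notin P_i$, then neither $t$ nor $t'$ is in $Z_i$. If $t\in P_i$, then $t\in Z_i$ and $t'\in C$. In that case the link is cut only if $t'\in C\setminus Z_i\subseteq P_{i+1}\setminus P_i$. This proves the claim.

The sets $P_{i+1}\setminus P_i$ are pairwise disjoint. Hence, for a fixed link $e$ of kind $r$, there are at most two $i$ such that $r_i=r$ and $Z_i$ cuts $e$. By (1), $X$ is admissible.

*(b) For every $i$, the edge $r_i$ fails at $(s_i,X)$.* The sets $X$ and $X^i$ differ only in the columns $s_j$ with $j\ge i$. In column $s_i$ they differ only outside $D_i$, by the definition of $Z_i$. The later columns do not meet $D_i$, by the choice of $s_{i+1}$. So $X\cap D_i=X^i\cap D_i$, and the failure at $(s_i,X^i)$ persists.

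*(c) Some $r\in R$ equals $r_i$ for infinitely many $i$.* Suppose not. Nodes of length $n+1$ enter the subtree $P=\bigcup_iP_i$ only at stages with $r_i=\{n,n+1\}$, and only finitely many enter at each stage. So every level of $P$ is finite. Since $S$ has no infinite branch, König's lemma shows that $P$ is finite. Then the numbers $N_i$ are bounded, so the $r_i$ take only finitely many values. One value must therefore occur infinitely often, a contradiction.

Take $r$ as in (c). By (b), $r$ fails at $(s_i,X)$ whenever $r_i=r$. By (1), the set of these $s_i$ is not $r$-small. $\square$

## 3. Indiscernibles indexed by an ordered graph

From now on, fix $\mathbf K$, $T'$ and $\varphi(x,y)$ as in the introduction. Adding Skolem functions to $T'$ does not change $\mathbf K$, so we assume that every substructure of a model of $T'$ is elementary.

An *ordered graph* is a graph with a linear order on its vertices. Subgraphs and copies are always induced, and isomorphisms preserve the order. We use the following classical theorem.

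**Fact** (Nešetřil–Rödl [4], Abramson–Harrington [1]). *For all finite ordered graphs $H$ and $G$ and every positive integer $k$, there is a finite ordered graph $Q$ with the following property. For every colouring of the copies of $H$ in $Q$ with $k$ colours, there is a copy of $G$ in $Q$ in which all copies of $H$ have the same colour.*

The next lemma is a standard consequence (see [3, §2] and [5]). We include the proof.

**Lemma 2.** *For every nonempty ordered graph $G$ there is a model $M'$ of $T'$, generated by tuples $c_g=(a_g,b_g)$ for $g\in G$, such that:*

1. *$M'\models\varphi(a_g,b_h)$ if and only if $g$ and $h$ are adjacent;*
2. *if $\pi:H\to H'$ is an isomorphism of finite subgraphs of $G$, then $(c_g)_{g\in H}$ and $(c_{\pi(g)})_{g\in H}$ have the same $L'$-type.*

*Proof.* It is enough to satisfy 1 and 2, since we can then pass to the substructure generated by the $c_g$. By compactness, we may assume that $G$ is finite and require 2 only for a finite set $\Delta$ of formulas, applied to tuples listed in increasing order of their indices.

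Iterate the Fact, once for each subgraph of $G$. This gives a finite ordered graph $Q$ such that, for every colouring of the subsets of $Q$ with $2^{|\Delta|}$ colours, there is a copy of $G$ in which isomorphic subgraphs have the same colour.

By the independence property, some model of $T'$ contains tuples $c_q=(a_q,b_q)$, for $q\in Q$, that satisfy 1 for $Q$. Indeed, first choose the $b_q$, and then choose $a_q$ to pick out the neighbours of $q$. Colour $\{q_1<\dots<q_m\}$ by the set of formulas in $\Delta$ of the appropriate arity that hold of $(c_{q_1},\dots,c_{q_m})$. The resulting copy of $G$ is as required. $\square$

Every finite tuple $d$ from $M'$ has a *support*: a finite $D\subseteq G$ such that $d$ lies in the substructure generated by the $c_g$ with $g\in D$. Clause 2 gives the following.

> $(\dagger)$ Let $D$ be a support of $d$. If $g,h\in G\setminus D$ have the same order relations and the same adjacencies to the members of $D$, then $c_g$ and $c_h$ have the same type over $d$.

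## 4. Proof of the theorem

### A definable tree

A *block* in an $L$-structure $M$ is a family $\mathbf u=(u_s)_{s\in J}$ of tuples of the same length as $y$. For $r\in R$, write $\mathbf u\sim_r\mathbf v$ if, for every tuple $a$ from $M$ of the same length as $x$, the set
$$\{s\in J:\ M\models\neg(\varphi(a,u_s)\leftrightarrow\varphi(a,v_s))\}$$
is $r$-small. Blocks are countable, and $\sim_r$ is defined by the $L_{\infty,\omega_1}$-formula
$$\forall x\ \bigwedge_{\eta\in R^\omega}\ \bigvee_{k<\omega}\ \bigwedge_{\substack{i\ge k\\ \eta(i)=r}}\bigl(\varphi(x,u_{\eta\restriction i})\leftrightarrow\varphi(x,v_{\eta\restriction i})\bigr).$$

Given blocks $\mathbf u$ and $\mathbf w$, let $\mathcal T(\mathbf u,\mathbf w)$ be the tree of finite sequences of blocks $(\mathbf u^0,\dots,\mathbf u^n)$ such that $\mathbf u^0=\mathbf u$ and
$$\mathbf u^{i-1}\sim_{\{i-1,i\}}\mathbf u^i\quad\text{and}\quad\mathbf u^i\sim_{\{i,*\}}\mathbf w\qquad(1\le i\le n).$$
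It is ordered by extension, and its root is $(\mathbf u)$. These definitions do not depend on $\delta$.

**Proposition 3.** *For every ordinal $\delta$ there are $M\in\mathbf K$ and blocks $\mathbf u,\mathbf w$ in $M$ such that $\mathcal T(\mathbf u,\mathbf w)$ is well-founded and has rank at least $\delta$.*

*Proof.* Take $S$, $V$ and $\mathcal X$ as in Section 2. Let $G$ be the bipartite graph on the disjoint union
$$(J\times V)\ \sqcup\ (\omega_1\times\mathcal X)$$
in which $(s,t)$ is adjacent to $(\xi,X)$ exactly when $(s,t)\in X$. Choose any linear orders on $J$, $V$ and $\mathcal X$. Order each of the two products lexicographically, and put all of $J\times V$ below $\omega_1\times\mathcal X$. Each set $\{s\}\times V$ is then convex in $G$.

Let $M'$ be given by Lemma 2, and let $M\in\mathbf K$ be its $L$-reduct. For $t\in V$, define the block $\mathbf b_t=(b_{(s,t)})_{s\in J}$. We show that $\mathcal T=\mathcal T(\mathbf b_\varnothing,\mathbf b_*)$ is as required.

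*Step 1: $S$ embeds in $\mathcal T$.* We claim that $\mathbf b_t\sim_r\mathbf b_{t'}$ for every link $\{t,t'\}$ of kind $r$. Let $a$ be a tuple from $M$, with support $D$. Let $W$ be the set of $s\in J$ such that either

- $D$ meets $\{s\}\times V$, or
- $X_s$ cuts $\{t,t'\}$ for some $(\xi,X)\in D$.

Since $D$ is finite and each such $X$ is admissible, $W$ is $r$-small. For $s\notin W$, the vertices $(s,t)$ and $(s,t')$ satisfy the hypothesis of $(\dagger)$. Hence $\varphi(a,b_{(s,t)})\leftrightarrow\varphi(a,b_{(s,t')})$ holds, and the claim follows.

Consequently, the map sending $t\in S$ of length $n$ to $(\mathbf b_{t\restriction0},\dots,\mathbf b_{t\restriction n})$ embeds $S$ in $\mathcal T$.

*Step 2: $\mathcal T$ has no infinite branch.* Suppose that $\mathbf u^0=\mathbf b_\varnothing,\mathbf u^1,\mathbf u^2,\dots$ form one, and put $\mathbf u^*=\mathbf b_*$. Then
$$\mathbf u^m\sim_{\{m,n\}}\mathbf u^n\qquad\text{for every }\{m,n\}\in R. \tag{2}$$
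For the edge $\{0,*\}$ this holds by Step 1, and for the other edges by the definition of $\mathcal T$.

Choose a support $D^n_s$ for each of the countably many tuples $u^n_s$. Choose $\xi<\omega_1$ greater than the first coordinate of every vertex of $\omega_1\times\mathcal X$ in these supports. For $X\in\mathcal X$, define $f^n_s(X)\in\{0,1\}$ by
$$f^n_s(X)=1\iff M\models\varphi(a_{(\xi,X)},u^n_s).$$

The vertex $(\xi,X)$ lies above all of $D^n_s$, and its set of neighbours in $D^n_s$ is $X\cap D^n_s$. By $(\dagger)$, each $f^n_s$ is finitely determined. By clause 1 of Lemma 2, $f^0_s(X)=1$ exactly when $\varnothing\in X_s$, and $f^*_s(X)=1$ exactly when $*\in X_s$.

Lemma 1 now gives $X\in\mathcal X$ and $r=\{m,n\}\in R$ such that $\{s:f^m_s(X)\ne f^n_s(X)\}$ is not $r$-small. The tuple $a_{(\xi,X)}$ therefore witnesses $\mathbf u^m\not\sim_r\mathbf u^n$, contradicting (2).

So $\mathcal T$ is well-founded, and by Step 1 its rank is at least $\delta$. $\square$

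### Counting equivalence classes

By recursion on the ordinal $\alpha$, define $L_{\infty,\omega_1}$-formulas for all $n<\omega$:
$$\theta_{n,\alpha}(\mathbf u,\mathbf w):=\bigwedge_{\beta<\alpha}\exists\mathbf v\,\bigl(\mathbf u\sim_{\{n,n+1\}}\mathbf v\ \wedge\ \mathbf v\sim_{\{n+1,*\}}\mathbf w\ \wedge\ \theta_{n+1,\beta}(\mathbf v,\mathbf w)\bigr).$$
By induction on $\alpha$, a node $(\mathbf u^0,\dots,\mathbf u^n)$ of $\mathcal T(\mathbf u^0,\mathbf w)$ has rank at least $\alpha$ exactly when $\theta_{n,\alpha}(\mathbf u^n,\mathbf w)$ holds. Here nodes on infinite branches have rank $\infty$. So the sentence
$$\sigma_\alpha:=\exists\mathbf u\,\exists\mathbf w\,\bigl(\theta_{0,\alpha}(\mathbf u,\mathbf w)\wedge\neg\theta_{0,\alpha+1}(\mathbf u,\mathbf w)\bigr)$$
says that some tree $\mathcal T(\mathbf u,\mathbf w)$ has rank exactly $\alpha$.

A structure has only a set of pairs of blocks, so it satisfies $\sigma_\alpha$ for only a set of ordinals $\alpha$. Thus, for any set $\mathbf K_0\subseteq\mathbf K$, there is an ordinal $\delta$ such that no member of $\mathbf K_0$ satisfies any $\sigma_\alpha$ with $\alpha\ge\delta$. By Proposition 3, some $M\in\mathbf K$ does satisfy such a $\sigma_\alpha$. This $M$ is not $L_{\infty,\omega_1}$-equivalent to any member of $\mathbf K_0$, which proves the theorem. $\blacksquare$

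## References

[1] F. G. Abramson and L. A. Harrington, *Models without indiscernibles*, J. Symbolic Logic 43 (1978), 572–600.

[2] M. C. Laskowski and S. Shelah, *The Karp complexity of unstable classes*, Arch. Math. Logic 40 (2001), 69–88. arXiv:math/0011167.

[3] M. C. Laskowski and S. Shelah, *Karp complexity and classes with the independence property*, Ann. Pure Appl. Logic 120 (2003), 263–283. arXiv:math/0303345.

[4] J. Nešetřil and V. Rödl, *Partitions of finite relational and set systems*, J. Combin. Theory Ser. A 22 (1977), 289–312.

[5] L. Scow, *Characterization of NIP theories by ordered graph-indiscernibles*, Ann. Pure Appl. Logic 163 (2012), 1624–1641. arXiv:1106.5153.

[6] S. Shelah, *Black boxes*, arXiv:0812.0656.
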